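\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\FF{\mathbb F}
\def\kk{\Bbbk}
\def\G{\Gamma}
\def\La{\Lambda}
\def\LL{\mathcal L}
\def\ZZ{\mathcal Z}
\def\wh{\widehat}
\def\ol{\overline}
\def\<{\langle}
\def\>{\rangle}
\def\out{{\rm Out}}
\def\aut{{\rm Aut}}
\def\fix{{\rm Fix}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm tr}}

\begin{document}

\title[Free-by-cyclic groups of at most linear growth]
{The profinite genus of free-by-cyclic groups of at most linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

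\begin{abstract}
We prove that if the monodromy of a free-by-cyclic group grows at most linearly, then only finitely many free-by-cyclic groups share its finite quotients. Bridson and Piwek showed that there is just one when the monodromy has finite order. Examples of Nyberg-Brodda show that there is no uniform bound in the linear case, and our theorem answers his question of whether those examples have finite genus. The proof rests on an approximation theorem for linear equations in modules over the group algebra of a free group. We also strengthen the rigidity theorem of Bridson and Piwek: residually finite generalised Baumslag--Solitar groups, with or without centre, are distinguished from one another and from free-by-cyclic groups by their finite soluble quotients.
\end{abstract}

\maketitle

\section{Introduction}

By a free-by-cyclic group we mean a group $\G=F_N\rtimes_\phi\Z$ with $N$ finite. Its \emph{genus} is the set of isomorphism classes of free-by-cyclic groups that have the same finite quotients. Bridson and Piwek \cite{BP} proved that the genus is a single class when the monodromy $[\phi]\in\out(F_N)$ has finite order. This hypothesis cannot simply be deleted, since Nyberg-Brodda \cite{NB} has found free-by-cyclic groups $G_{p,q}$ of arbitrarily large genus. He asks whether a genus can be infinite, and in particular whether this happens for some $G_{p,q}$ \cite[Question 1.2]{NB}.

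We say that $[\phi]$ \emph{grows at most linearly} if, for each $x\in F_N$, the cyclically reduced length of $\phi^n(x)$ is $O(n)$. We settle the finiteness question throughout this range.

\begin{thmA}\label{t:linear}
Let $\G=F_N\rtimes_\phi\Z$, where $[\phi]$ grows at most linearly. Up to isomorphism, only finitely many free-by-cyclic groups $F_M\rtimes_\psi\Z$ have the same finite quotients as $\G$, and for each of them $[\psi]$ grows at most linearly.
\end{thmA}

Nothing is assumed about $M$ or about the first Betti number, and the isomorphism of profinite completions need not respect the fibres. The groups $G_{p,q}$ satisfy the hypothesis (Section \ref{s:last}). So each of them has finite genus, and the conclusion of Theorem \ref{t:linear} cannot be improved to a uniform bound.

Our second theorem strengthens the result of Bridson and Piwek while keeping its conclusion. A free-by-cyclic group with finite order monodromy is a \emph{generalised Baumslag--Solitar (GBS) group}, that is, it splits as a finite graph of infinite cyclic groups.

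\begin{thmA}\label{t:gbs}
Let $\G_1$ be a residually finite GBS group, and let $\G_2$ be either a residually finite GBS group or a free-by-cyclic group. If $\G_1$ and $\G_2$ have the same finite soluble quotients, then $\G_1\cong\G_2$.
\end{thmA}

This includes the GBS groups with an infinite cyclic normal subgroup but trivial centre, a case left open in \cite[Section 5.4]{BP}. Nilpotent quotients would not suffice, as the torus knot groups show.

The main difficulty in Theorem \ref{t:linear} is that a linearly growing automorphism can encode an arbitrary finite set of words in a free group, and the complexity of these words has to be bounded using finite quotients. A \emph{line pattern} in a free group $F$ is a union $\LL$ of finitely many conjugacy classes of maximal cyclic subgroups; cf.\ \cite{CM}. We write $\wh\LL$ for the set of $\wh F$-conjugates of their closures.

\begin{thmA}\label{t:patterns}
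Let $\LL_0$ be a line pattern in a free group $F_0$ of finite rank at least $2$, and let $d\ge1$. Up to isomorphism, there are only finitely many triples $(G,F,\LL)$ such that $F$ is a free normal subgroup of index $d$ in the group $G$, $\LL$ is a $G$-invariant line pattern in $F$, and some isomorphism $\wh F\to\wh F_0$ carries $\wh\LL$ to $\wh\LL_0$.
\end{thmA}

Let us place these results among earlier ones. Rigidity within the class of free-by-cyclic groups has been studied for fibres of rank two by Bridson, Reid and Wilton \cite{BRW}, and it was established for a particular hyperbolic group by Andrew, Hillen, Lyman and Pfaff \cite{AHLP}. Hughes and Kudlinska \cite{HK}, building on Liu's work on hyperbolic $3$-manifolds \cite{Liu}, proved finiteness theorems for several classes of free-by-cyclic groups with first Betti number one, including generic ones. The closest analogue of Theorem \ref{t:linear} is Wilkes's profinite classification of graph manifolds \cite{Wilkes}. There the line patterns are boundaries of surfaces, so the problem addressed by Theorem \ref{t:patterns} does not arise. Theorem \ref{t:patterns} is related to the question of whether words in the same $\aut(\wh F)$-orbit lie in the same $\aut(F)$-orbit; see \cite{PP,HMP}. We prove only finiteness, but we have to allow each word to be raised to a profinite power, and to allow a finite group of symmetries. For Baumslag--Solitar groups, rigidity relative to one another is due to Wang \cite{Wang}.

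The proof of Theorem \ref{t:linear} runs as follows. When $[\phi]$ has infinite order, $\G$ virtually splits over copies of $\Z^2$, with vertex groups of the form $F\times\Z$. We first show that any group in the genus has such a splitting and that the two profinite Bass--Serre trees agree. For this we use twisted Lefschetz numbers, in the spirit of \cite{Liu,HK}, together with the conjugacy separability theorem of Dahmani, Hughes, Kudlinska and Touikan \cite{DHKT}. Theorem \ref{t:patterns} then leaves finitely many possibilities for the vertex groups, and a homological argument bounds the gluings.

To prove Theorem \ref{t:patterns} we weigh each clopen subset of $\partial F$ by the number of lines that it cuts. The profinite completion provides profinite analogues of such sets, of bounded weight. The following theorem turns these into genuine clopen sets, from which the structure trees of Dicks and Dunwoody produce a graph in which the lines are short. Here $\wh M=\kk[[\wh F]]\otimes_{\kk F}M$.

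\begin{thmA}\label{t:approx}
Let $F$ be a finitely generated free group, $\kk$ a finite field, $M$ a finitely presented left $\kk F$-module, and $m_1,\dots,m_n\in M$. Every solution $(g_1,\dots,g_n)\in\wh F^n$ of the equation $\sum g_im_i=0$ in $\wh M$ is a limit of solutions $(h_1,\dots,h_n)\in F^n$ of the equation $\sum h_im_i=0$ in $M$.
\end{thmA}

We do not decide whether the genus is finite when the monodromy grows faster than linearly.

Section \ref{s:prelim} collects the results that we quote. Theorems \ref{t:approx} and \ref{t:patterns} are proved in Sections \ref{s:equations} and \ref{s:cuts}. Section \ref{s:detect} recovers the splitting from the profinite completion, and Section \ref{s:proof} completes the proof of Theorem \ref{t:linear}. Theorem \ref{t:gbs} is proved in Section \ref{s:gbs}, which depends only on Section \ref{s:prelim}. We return to the groups $G_{p,q}$ in Section \ref{s:last}.

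\section{Preliminaries}\label{s:prelim}

\subsection{Profinite completions}

Hats denote profinite completions and bars denote closures. Finitely generated groups with the same finite (respectively, finite soluble) quotients have isomorphic profinite (respectively, prosoluble) completions \cite[Section 3.2]{RZ}. If $\wh\G=\wh\La$, then intersecting with open subgroups matches the finite-index subgroups of $\G$ with those of $\La$. Matching subgroups have the same completion, and hence the same first Betti number.

Free-by-cyclic groups are residually (finite soluble), and their finite-index subgroups are free-by-cyclic. They are conjugacy separable \cite[Theorem A]{DHKT}, hence hereditarily so. By \cite[Proposition 3.2 and Section 12]{Min}, it follows that
\begin{equation}\label{e:cent}
C_{\wh\G}(g)=\ol{C_\G(g)}\qquad\text{for every free-by-cyclic $\G$ and every $g\in\G$.}
\end{equation}

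By M.~Hall's theorem, a finitely generated subgroup $H\le F_N$ is closed in the profinite topology and $\ol H=\wh H$. Since $\wh\G=\wh F_N\rtimes\wh\Z$, the same holds in $\G$ for $H$, and for $H\times\<t\>$ whenever $t\notin F_N$ centralises $H$.

If $L_1,\dots,L_m$ represent the conjugacy classes in a line pattern $\LL$, then their closures form a malnormal family in $\wh F$ \cite[Section 3]{WZ}. Thus $\wh\LL=\coprod_i\wh F/\ol L_i$, and distinct members of $\wh\LL$ intersect trivially.

\subsection{Profinite trees}\label{s:trees}

Let a finitely generated group $\G$ act on a tree $T$, without inversions and with finite quotient, and let $\Pi$ be its profinite or prosoluble completion. Put $\wh T=\varprojlim N\backslash T$, where $N$ runs over the kernels of the finite quotients defining $\Pi$. Then $\Pi\backslash\wh T=\G\backslash T$, and the stabiliser of the image of a cell $x$ of $T$ is $\Pi_x=\ol{\G_x}$.

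For a finite field $\kk$, the groups $H_1(N;\kk)$ have trivial inverse limit and map onto the groups $H_1(N\backslash T;\kk)$. So the sequence
\begin{equation}\label{e:tree}
0\to\kk[[E\wh T]]\to\kk[[V\wh T]]\to\kk\to0
\end{equation}
is exact, which says that $\wh T$ is a profinite tree. In particular it contains no circuits. The fixed set of a closed subgroup of $\Pi$ is empty or a profinite subtree, and it is non-empty if the subgroup is finite \cite[Section 4.1]{Ribes}. Since $E\wh T$ is closed, every vertex of a subtree with more than one vertex lies on an edge of that subtree \cite[Section 2.1]{Ribes}. Hence a subgroup that fixes two vertices fixes an edge.

\subsection{Three quoted theorems}

The first is the theorem of Herwig and Lascar \cite[Theorem 3.3]{HL}, in profinite form. The approximation clause follows from the rest by adding equations in which $H$ has finite index.

\begin{theorem}\label{t:HL}
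Let $F$ be a finitely generated free group. Consider a finite system of equations of the forms $x_jH=x_lhH$ and $x_jH=hH$ in unknowns $x_j$, where the element $h\in F$ and the finitely generated subgroup $H\le F$ depend on the equation. If the system has a solution in $\wh F$ when each $H$ is replaced by $\ol H$, then it has solutions in $F$ arbitrarily close to that one.
\end{theorem}

The second is due to Dicks and Dunwoody \cite[Theorem II.2.20 and Section II.1]{DD}. For a set $A$ of vertices in a graph, $\delta A$ is the set of edges with exactly one end in $A$.

\begin{theorem}\label{t:DD}
Let a group $G$ act on a connected graph $X$ and let $\kappa\ge1$. There are a $G$-tree $T$ and an equivariant map $VX\to VT$ with the following properties. The preimage $A$ of each half-tree satisfies $0<|\delta A|\le\kappa$, and every $A\subseteq VX$ with $|\delta A|\le\kappa$ is a finite Boolean combination of such preimages.
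\end{theorem}

The third is Martino's description \cite{Mar} of the equality case in the inequality of Bestvina and Handel \cite{BH}. For Dehn twist automorphisms of free groups we refer to \cite{CL}.

\begin{theorem}\label{t:Martino}
Let $\Psi\in\out(F_M)$. Suppose that $\Psi$ has representatives $\psi_i$ with non-abelian fixed subgroups, no two of them conjugate by an inner automorphism, such that $\sum_i({\rm rank}\,\fix(\psi_i)-1)=M-1$. Then $\Psi$ is a Dehn twist.
\end{theorem}

\subsection{Linear growth and admissible trees}

\begin{definition}\label{d:adm}
Let $T$ be a tree with at least one edge, whose vertices are coloured alternately white and black. A colour-preserving action of $\G$ on $T$ with finite quotient is \emph{admissible} if the following hold.
\begin{enumerate}
\item For each white vertex $v$ we have $\G_v=F_v\times Z_v$, where $F_v$ is free of finite rank $r_v\ge2$ and $Z_v\cong\Z$. There is a line pattern $\LL_v$ in $F_v$ such that $e\mapsto\G_e$ is a bijection from the edges at $v$ to $\{L\times Z_v: L\in\LL_v\}$.
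\item Each black vertex has finite valence at least $2$, its stabiliser fixes the incident edges, and $Z_u\cap Z_v=1$ for distinct neighbours $u,v$.
\item Each vertex stabiliser $\G_x$ is closed in the profinite topology of $\G$, and $\ol{\G_x}=\wh{\G_x}$.
\end{enumerate}
\end{definition}

These conditions are inherited by subgroups of finite index.

If $[\phi]$ has infinite order and grows at most linearly, then some power of it is a non-trivial Dehn twist \cite{BFH,KLV}. The mapping torus of a non-trivial Dehn twist has an admissible action; see \cite[Proposition 5.2.2]{AM}. We recall the construction. Take an efficient representative \cite{CL} and let the mapping torus act on the Bass--Serre tree of the underlying cyclic splitting of $F_N$. The vertices of this tree are the white vertices of $T$, and their stabilisers have the form $F_v\times\<t_v\>$ with $t_v$ mapping to $1\in\Z$. The edges with a given stabiliser $\<w\><F_N$ form a finite segment, along which the $t_v$ differ by non-zero powers of $w$. These segments are the black vertices of $T$. Condition (3) holds by Hall's theorem, as above.

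\begin{lemma}\label{l:canonical}
Let $\G$ act admissibly on $T$. Then $C_\G(z)=\G_v$ for $1\ne z\in Z_v$, and every other non-trivial element has abelian centraliser. The action extends to any group that contains $\G$ as a normal subgroup.
\end{lemma}

\begin{proof}
A non-trivial element that fixes two edges at a white vertex $v$ lies in $Z_v$. By (2), its fixed set is then the ball of radius $2$ about $v$, so its centraliser is $\G_v$. The fixed set of any other non-trivial elliptic element is a white vertex or the star of a black vertex, so its centraliser lies in a vertex stabiliser and is abelian. No non-trivial element fixes a line, so hyperbolic elements have cyclic centralisers.

Thus the white vertices correspond to the non-abelian centralisers of non-trivial elements. Two of them have a common neighbour exactly when their stabilisers have non-cyclic intersection, and the black vertices correspond to the maximal sets of white vertices that are pairwise related in this way. Hence $\aut(\G)$ acts on $T$, extending the action of $\G$.
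\end{proof}

\section{Linear equations over free groups}\label{s:equations}

Let $F$, $\kk$ and $M$ be as in Theorem \ref{t:approx}, and let $S$ be a basis of $F$. Put $R=\kk F$ and $\wh R=\kk[[\wh F]]$. In this section $N$ denotes a normal subgroup of finite index in $F$, and $M_N=\kk[F/N]\otimes_RM$. These modules are finite and $\wh M=\varprojlim M_N$. Unmarked tensor products are over $\kk$. By \eqref{e:tree} for the Cayley tree, the map
\[
\partial_0\colon\wh R^S\to\wh R,\qquad (a_s)\mapsto\textstyle\sum_s a_s(1-s)
\]
is injective.

The flatness assertion in the next lemma is due to Garrido and Jaikin-Zapirain \cite{GJZ}.

\begin{lemma}\label{l:resolution}
Every finite subset of $M$ lies in a finite-dimensional subspace $V$ such that, with $V_s=V\cap sV$ and $\partial(g\otimes v)=g\otimes v-gs\otimes s^{-1}v$ for $v\in V_s$, the sequence
\[
0\to\bigoplus_{s\in S}R\otimes V_s\xrightarrow{\ \partial\ }R\otimes V\to M\to0
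\]
is exact, and remains exact after applying $\wh R\otimes_R-$. Moreover, $M$ embeds in $\wh M$, and $\wh R$ is flat over $R$.
\end{lemma}

\begin{proof}
Take a finite presentation of $M$ whose generators include the given subset. Let $B$ be a ball about $1\in F$ that contains all group elements occurring in the relators, and let $V$ be spanned by the elements $gm$, with $g\in B$ and $m$ a generator. In the cokernel of $\partial$ we have $s^{\pm1}(1\otimes v)=1\otimes s^{\pm1}v$ whenever $v$ and $s^{\pm1}v$ both lie in $V$. Hence $g(1\otimes m)=1\otimes gm$ for $g\in B$. So the elements $1\otimes m$ generate the cokernel and satisfy the relators, and the cokernel is $M$.

Extend each isomorphism $s\colon s^{-1}V_s\to V_s$ to a linear automorphism of $V$. This makes $V$ into a finite $F$-module, and the presentation just obtained gives a module map $M\to V$ that is the identity on $V$. Thus $V$ embeds in some $M_N$. As the finite subset was arbitrary, $M$ embeds in $\wh M$.

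For such an $N$, the rule $g\otimes m\mapsto g\otimes gm$ defines a continuous linear automorphism $\sigma$ of $\wh R\otimes M_N$. It embeds $\wh R\otimes V$ and each $\wh R\otimes V_s$ in $\wh R\otimes M_N$, and it carries $\partial$ to a restriction of $\partial_0\otimes1$. So $\partial$ is injective over $\wh R$, and hence over $R$. Finally, we have shown that ${\rm Tor}_1^R(\wh R,M)=0$ for every finitely presented $M$, which gives flatness.
\end{proof}

Fix such a subspace $V$. We identify finite subspaces of $\wh M$ with their images in $M_N$ when $N$ is small enough for them to embed. A relation in $\wh M$ gives a flow on each finite Cayley graph.

\begin{lemma}\label{l:flow}
Suppose that $\sum g_iv_i=0$ in $\wh M$, with $g_i\in\wh F$ and $v_i\in V$, and let $W$ be the span of the $g_iv_i$. If $V$ and $W$ embed in $M_N$, then there is a $1$-chain on the Cayley graph of $F/N$, with coefficients in $W$, whose boundary is $\sum g_iN\otimes g_iv_i$ and whose coefficient on each edge $(gN,gsN)$ lies in $gV_s\subseteq M_N$.
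\end{lemma}

\begin{proof}
By Lemma \ref{l:resolution}, $\sum g_i\otimes v_i=\partial c$ for some $c\in\bigoplus\wh R\otimes V_s$. Then $(\partial_0\otimes1)\sigma(c)=\sum g_i\otimes g_iv_i$ lies in $\wh R\otimes W$. Since $\partial_0\otimes 1$ is injective on $\wh R^S\otimes(M_N/W)$, we have $\sigma(c)\in\wh R^S\otimes W$. The image of $\sigma(c)$ in $\kk[F/N]^S\otimes W$ is the required chain.
\end{proof}

We treat relations with two terms first.

\begin{lemma}\label{l:two}
For each non-zero $v\in V$ there is a finitely generated subgroup $H_v\le F$, fixing $v$, with the following property. If $xv=x'v'$ in $\wh M$, where $x,x'\in\wh F$ and $v'\in V$, then there is $h\in F$ with $hv=v'$ and $x\ol H_v=x'h\ol H_v$.
\end{lemma}

\begin{proof}
Form a finite graph $\mathcal A$ with vertex set $V$ and, for each $s\in S$ and $y\in V_s$, an edge labelled $s$ from $y$ to $s^{-1}y$. A path from $v$ with label $p\in F$ ends at $p^{-1}v$. Let $H_v$ be the group of labels of loops at $v$.

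Put $u=xv=x'v'$ and let $N$ be small. The support of the chain given by Lemma \ref{l:flow} contains a path from $xN$ to $x'N$, and $u\in gV_s$ for each edge $(gN,gsN)$ of this path. The map $gN\mapsto g^{-1}u$ carries it to a path in $\mathcal A$ from $v$ to $v'$, whose label is congruent to $x^{-1}x'$ modulo $\ol N$. The labels of the paths from $v$ to $v'$ form a coset $H_vh^{-1}$, where $hv=v'$. Letting $N$ shrink, we get $x^{-1}x'\in\ol H_vh^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:approx}]
Choose $V$ to contain the $m_i$, and let $W\subseteq\wh M$ be the span of the $g_im_i$. This is a finite set. Call a subspace $U\le W$ \emph{local} if $U\subseteq xV$ for some $x\in\wh F$. Make a finite list of pairs $(U_j,x_j)$ with $U_j\subseteq W\cap x_jV$, which begins with the $n$ pairs $(\kk g_im_i,g_i)$ and in which every local subspace occurs.

For each $j,l$ and each non-zero $u\in U_j\cap U_l$, apply Lemma \ref{l:two} to $v=x_j^{-1}u$ and $v'=x_l^{-1}u$. This gives an equation $x_j\ol H_v=x_lh\ol H_v$ with $hv=v'$. By Theorem \ref{t:HL} there are $h_j\in F$, as close as we please to the $x_j$, that satisfy all of the equations $h_jH_v=h_lhH_v$. These imply $h_jv=h_lv'$. So there is a well-defined function
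\[
f\colon\textstyle\bigcup_jU_j\to M,\qquad f(u)=h_j(x_j^{-1}u)\ \text{ for }u\in U_j,
\]
which is linear on each local subspace and satisfies $f(g_im_i)=h_im_i$ for $i\le n$.

By compactness of $\wh F$, we can choose $N$ so small that a subspace of $W$ is local as soon as its image in $M_N$ lies in a translate of $V$. Take the chain given by Lemma \ref{l:flow} for the relation $\sum g_im_i=0$. At a vertex $gN$, the coefficients on the incident edges and the terms $g_im_i$ with $g_iN=gN$ all lie in $W\cap gV\subseteq M_N$, which is local. Applying $f$ to the coefficients therefore gives a $1$-chain, with coefficients in $M$, whose boundary is $\sum g_iN\otimes h_im_i$. The coefficients of a boundary sum to zero, so $\sum h_im_i=0$.
\end{proof}

\section{Line patterns and their cuts}\label{s:cuts}

Let $(G,F,\LL)$ be a triple as in Theorem \ref{t:patterns}, and let $L_i=\<w_i\>$, $1\le i\le m$, represent the $F$-conjugacy classes in $\LL$. A \emph{cut} is a clopen subset of $\partial F$. It \emph{separates} a non-trivial element or cyclic subgroup of $F$ if it contains exactly one of its two fixed points. The \emph{weight} $\|A\|$ of a cut $A$ is the number of members of $\LL$ that it separates, which is finite.

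\subsection{Cuts of bounded weight}

Take $\kk=\FF_2$. The cuts, modulo complementation, form a finitely presented $R$-module $C$. Sending a cut to the sum of the lines that it separates defines a module map
\[
\beta\colon C\to\kk[\LL]=\textstyle\bigoplus_i\kk[F/L_i].
\]
Under the standard identification of $C$ with $H^1(F;R)$, this is the restriction map $H^1(F;R)\to\bigoplus H^1(L_i;R)$. (We convert right modules to left modules by inversion.) Its completion $\wh\beta\colon\wh C\to\kk[[\wh\LL]]$ is likewise the restriction map $H^1(\wh F;\wh R)\to\bigoplus H^1(\ol L_i;\wh R)$.

The identification of $H^1(\ol L_i;\wh R)$ with $\wh R/(w_i-1)\wh R$ is made by evaluating cocycles at a topological generator of $\ol L_i$. Replacing this generator by its $\lambda$-th power, $\lambda\in\wh\Z^\times$, multiplies the identification by the image of $\lambda$ in $\FF_2$, which is $1$. Hence \emph{the map $\wh\beta$ depends only on the pair $(\wh F,\wh\LL)$}.

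Choose finitely many cuts that generate the corresponding module for $F_0$, and let $n$ be the largest of their weights with respect to $\LL_0$.

\begin{proposition}\label{p:separate}
Every non-trivial $u\in F$ is separated by a cut of weight at most $n$.
\end{proposition}

\begin{proof}
Let $C'\le C$ be the submodule spanned by the cuts of weight at most $n$. We claim that $C'$ is dense in $\wh C$.

Transporting the chosen cuts from $\wh F_0$, we see that $\wh C$ is generated over $\wh R$ by elements $c$ such that $\wh\beta(c)=\sum g_i\ell_i$ is a sum of at most $n$ terms, with $g_i\in\wh F$ and $\ell_i\in\LL$. Apply Theorem \ref{t:approx} to the cokernel of $\beta$. It shows that $\wh\beta(c)$ is a limit of sums $\sum h_i\ell_i$ that lie in $\beta(C)$, and hence in $\beta(C')$. By compactness, $c\in\ol{C'}+\ker\wh\beta$. By flatness, $\ker\wh\beta$ is generated by $\ker\beta$, which consists of the cuts of weight zero. So $c\in\ol{C'}$, proving the claim.

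Let $\beta_u$ be the map defined in the same way as $\beta$, using the conjugates of the maximal cyclic subgroup containing $u$. It is non-zero, and so is its completion, by Lemma \ref{l:resolution}. By the claim, $\beta_u$ is non-zero on $C'$. So a cut of weight at most $n$ separates a conjugate of $u$, and a translate of this cut separates $u$.
\end{proof}

\subsection{From cuts to trees}

The space of ends of $G$ is $\partial F$. So a subset of $G$ with finite coboundary in a Cayley graph determines a cut, and every cut arises in this way.

Suppose that $G$ acts on a tree with finite edge stabilisers. Pulling back along an orbit map, each half-tree determines a cut. This cut separates a non-trivial $u\in F$ if and only if $u$ is hyperbolic and its axis crosses the edge bounding the half-tree. Call the tree \emph{light} if it is minimal and all these cuts have weight at most $n$.

\begin{lemma}\label{l:light}
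Given finitely many cuts of weight at most $n$, there is a light tree in which every element of $F$ separated by one of them is hyperbolic.
\end{lemma}

\begin{proof}
For $q\ge1$, let $X_q$ be obtained from a fixed Cayley graph of $G$ by adding an edge from $g$ to $gw_i^q$ for all $g\in G$ and all $i$. Write $\delta_q$ for the coboundary in $X_q$, and let $A\subseteq G$ represent a cut.

Each line in $\LL$ equals $gL_ig^{-1}$ for exactly $d$ of the cosets $gL_i\subseteq G$. Consider the indicator function of $A$ along such a coset. If $A$ separates the line, this function differs in finitely many places from a function with a single step, and at least $q$ of the new edges along the coset lie in $\delta_qA$. Otherwise it differs in finitely many places from a constant, and for all but finitely many cosets it is constant. A single step contributes exactly $q$ edges, and each exceptional place affects at most two. Hence
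\[
dq\|A\|\le|\delta_qA|\le dq\|A\|+\kappa(A),
\]
where $\kappa(A)$ does not depend on $q$.

Choose $q\ge2$ greater than $\kappa(A)$ for representatives $A$ of the given cuts. Then each of these has $|\delta_qA|<dq(n+1)$, and every set satisfying this inequality has weight at most $n$. Apply Theorem \ref{t:DD} to $X_q$ with $\kappa=dq(n+1)-1$. The edge stabilisers of the resulting tree are finite, because each preserves a finite non-empty set of edges of $X_q$. An elliptic element is separated by no half-tree, hence by no Boolean combination of half-trees. The minimal subtree is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:patterns}]
We first find a light tree on which $F$ acts freely. In any light tree $F$ has trivial edge stabilisers, so its vertex stabilisers form a free factor system. Suppose that some non-trivial $u\in F$ is elliptic. Apply Lemma \ref{l:light} to orbit representatives of the half-trees together with a cut of weight at most $n$ that separates $u$. The new light tree has a strictly smaller set of elliptic elements in $F$. Strictly descending chains of free factor systems are finite, so starting from the one-point tree we reach a light tree $T$ on which $F$ acts freely.

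Erase the vertices of valence two. If $r$ is the common rank of $F$ and $F_0$, then $F\backslash T$ has at most $3r-3$ edges. The $w_i$ are represented by immersed loops that together cross each edge at most $n$ times. There are finitely many possibilities for this graph, these loops, the group $G/F$ and its action on the graph. These data determine the triple, because $G$ is the group of pairs $(\gamma,\tilde\gamma)$, where $\gamma\in G/F$ and $\tilde\gamma$ is a lift to $T$ of the action of $\gamma$ on $F\backslash T$.
\end{proof}

\section{Completions detect the admissible tree}\label{s:detect}

\subsection{Recovering a Dehn twist}

\begin{proposition}\label{p:twist}
Let $\G$ and $\La=F_M\rtimes_\psi\Z$ be free-by-cyclic groups with $\wh\G=\wh\La=\Pi$, and suppose that $\G$ acts admissibly on $T$. Put $\La_n=F_M\rtimes n\Z$. Then there is $n\ge1$ such that $[\psi]^n$ is a non-trivial Dehn twist, and the stabiliser in $\ol\La_n$ of each white vertex of $\wh T$ is conjugate to the closure of the centraliser of a non-trivial element in $\La_n$.
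\end{proposition}

\begin{proof}
Let $\eta\colon\Pi\to\wh\Z$ be the completion of $\La\to\Z$. Its kernel is $K=\wh F_M$. Put $\G_n=\G\cap\ol\La_n$.

\smallskip
\textbf{Step 1.} \emph{Each $\eta(\ol Z_v)$ is open in $\wh\Z$.}
Let $\rho_n$ be the sum of the numbers $r_v-1$ for the admissible action of $\G_n$, taken over the white vertices of $\G_n\backslash T$. The second Betti number of a white vertex group is $r_v$, and that of a black vertex group or an edge group is $1$. The Mayer--Vietoris sequence gives
\[
b_2(\G_n)\ge\rho_n+\chi(\G_n\backslash T)\ge\rho_n+1-b_1(\G_n).
\]
Since $\G_n$ is free-by-cyclic, $b_2(\G_n)=b_1(\G_n)-1$. Also $b_1(\G_n)=b_1(\La_n)\le M+1$. Hence $\rho_n\le2M$.

Now fix a white vertex $v$, and let $B\le A\le\Z/n$ be the images of $Z_v\le\G_v$. The $\G$-orbit of $v$ splits into $[\Z/n:A]$ orbits under $\G_n$, and for each of these the free group is a subgroup of index $[A:B]$ in $F_v$. Together they contribute $[\Z/n:B](r_v-1)$ to $\rho_n$. So $[\Z/n:B]\le2M$ for all $n$, which proves Step 1.

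Choose $n$ with $n\wh\Z\subseteq\eta(\ol Z_v)$ for all $v$, and replace $\G,\La,\Pi,\psi$ by $\G_n,\La_n,\ol\La_n,\psi^n$. Now $\eta$ maps each $\ol Z_v$ isomorphically onto $\wh\Z$. Let $\zeta_v\in\ol Z_v$ be the element with $\eta(\zeta_v)=1$. For a cell $x$ put $K_x=K\cap\Pi_x$. If $x$ is $v$, an edge at $v$, or a neighbour of $v$, then
\[
\Pi=K\Pi_x\qquad\text{and}\qquad\Pi_x=K_x\times\ol Z_v .
\]
Here $K_v\cong\wh F_v$, and $K_x\cong\wh\Z$ in the other two cases. In what follows, sums over $v$ run through representatives of the orbits of white vertices.

\smallskip
\textbf{Step 2.} \emph{We have $\sum_v(r_v-1)=M-1$, and each $\zeta_v$ is conjugate in $\Pi$ to some $\gamma_v\in\La$.}
Let $E$ be a finite-dimensional continuous representation of $\Pi$ over a finite field. For $j\in\{0,1\}$, let $\lambda_j(E)$ be the alternating sum of the traces of $j\in\Pi/K$ on $H^*(K;E)$. We compute this in two ways.

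Dualising \eqref{e:tree} gives a short exact sequence
\[
0\to E\to\bigoplus_{x\in\Pi\backslash V\wh T}{\rm Coind}_{\Pi_x}^{\Pi}E\to\bigoplus_{x\in\Pi\backslash E\wh T}{\rm Coind}_{\Pi_x}^{\Pi}E\to0 .
\]
Since $\Pi=K\Pi_x$, Shapiro's lemma identifies $H^*(K;{\rm Coind}_{\Pi_x}^\Pi E)$ with $H^*(K_x;E)$, compatibly with the action of $\Pi/K=\Pi_x/K_x$. If $K_x$ has rank $r$, this cohomology is computed by a complex $E\to E^r$. The element $\zeta_v$ centralises $K_x$, so it acts diagonally on this complex. The cell $x$ therefore has Lefschetz number $(1-r)\tr(\zeta_v^j|E)$, which vanishes for edges and black vertices. By the long exact sequence,
\begin{equation}\label{e:lef}
\lambda_j(E)=\sum_v(1-r_v)\,\tr(\zeta_v^j|E).
\end{equation}

On the other hand, $H^*(K;E)=H^*(F_M;E)$ is computed by a complex $E\to E^M$. Taking $j=0$ and $E=\FF_p$ for all primes $p$, we obtain the first assertion. Let $t\in\La$ be the stable letter and $y_1,\dots,y_M$ a basis of $F_M$. The action of $t$ on cocycles is given by Fox derivatives, so
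\[
\lambda_1(E)=\tr(\tau|E),\qquad\text{where}\quad\tau=t-\sum_it\,\frac{\partial(t^{-1}y_it)}{\partial y_i}\in\Z\La .
\]

Let $Q$ be a finite quotient of $\Pi$. For $p\nmid|Q|$, the characters of $Q$ over a finite splitting field of characteristic $p$ span the class functions. So by \eqref{e:lef}, the images of $\tau$ and $\sum_v(1-r_v)\zeta_v$ have the same total coefficient on each conjugacy class of $Q$, modulo all large primes and hence in $\Z$. All of the numbers $1-r_v$ are negative, so each $\zeta_v$ is conjugate in $Q$ to an element of the support of $\tau$. This support is finite, so one element $\gamma_v$ serves for every $Q$. By compactness it is conjugate to $\zeta_v$ in $\Pi$.

\smallskip
\textbf{Step 3.} \emph{Conclusion.}
By Lemma \ref{l:canonical} and \eqref{e:cent} for $\G$, we have $C_\Pi(\zeta_v)=C_\Pi(Z_v)=\Pi_v$. By \eqref{e:cent} for $\La$, it follows that $\Pi_v$ is conjugate to the closure of $C_\La(\gamma_v)$.

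Since $\eta(\gamma_v)=1$, conjugation by $\gamma_v$ is a representative of $[\psi]$. Its fixed subgroup $H_v\le F_M$ is finitely generated \cite{BH}, and $C_\La(\gamma_v)=H_v\times\<\gamma_v\>$. So $\wh H_v=\ol H_v$ is conjugate to $K_v$, and $H_v$ has rank $r_v$. The non-abelian group $\Pi_v$ fixes no edge, so it fixes only the vertex $v$. Hence the groups $\Pi_v$ for different orbits are not conjugate, and neither are the elements $\gamma_v$. By Step 2 and Theorem \ref{t:Martino}, $[\psi]$ is a Dehn twist.

If $[\psi]$ were trivial, then $\Pi$ would have non-trivial centre. This centre would lie in every $\Pi_v=C_\Pi(\zeta_v)$, hence in every $\ol Z_v$. But if $u$ and $v$ have a common neighbour, then $\ol Z_u\cap\ol Z_v=1$ in its stabiliser $\wh\Z^2$.
\end{proof}

\subsection{Matching the trees}

\begin{lemma}\label{l:neighbours}
Let $\G$ act admissibly on $T$ and put $\Pi=\wh\G$. Distinct white vertices $u,v$ of $\wh T$ have a common neighbour if and only if $\Pi_u\cap\Pi_v$ is not procyclic.
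\end{lemma}

\begin{proof}
The stabiliser of a common neighbour is a copy of $\wh\Z^2$ in $\Pi_u\cap\Pi_v$. Conversely, suppose that $\Pi_u\cap\Pi_v$ is not procyclic, and let $Y$ be its fixed subtree. Distinct members of a completed line pattern intersect trivially, so the common stabiliser of two edges at a white vertex is procyclic. Thus each white vertex of $Y$ lies on exactly one edge of $Y$, and by compactness this edge depends continuously on the vertex. Collapsing the star of each black vertex to its centre is then a continuous morphism from $Y$ onto a profinite graph without edges. As $Y$ is connected, it has just one black vertex, which is adjacent to both $u$ and $v$.
\end{proof}

\begin{proposition}\label{p:match}
Let $\G$ and $\La$ be free-by-cyclic groups with $\wh\G=\wh\La=\Pi$. Suppose that a finite-index normal subgroup $\G_0\le\G$ acts admissibly on $T$, and extend the action to $\G$. Put $\Pi_0=\ol\G_0$ and $\La_0=\La\cap\Pi_0$. Then the monodromy of $\La$ grows at most linearly, and $\La$ acts on a tree $T'$ so that
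\begin{enumerate}
\item there is a $\Pi$-equivariant, colour-preserving isomorphism $\wh T\cong\wh T'$;
\item the action of $\La_0$ on $T'$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{p:twist} to $\G_0$ and $\La_0$. Growth is unaffected by passing to powers and to finite-index subgroups of the fibre, so the monodromy of $\La$ grows at most linearly. We also obtain a finite-index subgroup $\La_1\le\La_0$, which we may take to be normal in $\La$, with an admissible action on a tree $T'$. By Lemma \ref{l:canonical} this action extends to $\La$. Put $\Pi_1=\ol\La_1$ and $\G_1=\G\cap\Pi_1$.

Let $v$ be a white vertex of $\wh T$. By Proposition \ref{p:twist} and Lemma \ref{l:canonical}, an open subgroup of $\Pi_v$ fixes a white vertex $v'$ of $\wh T'$. This vertex is unique, since edge stabilisers are virtually abelian and $\Pi_v$ is not. Exchanging the roles of $\G_1$ and $\La_1$ gives a map in the other direction, and by uniqueness the two maps are equivariant and mutually inverse. By Lemma \ref{l:neighbours} for $\Pi_1$, they preserve the relation of having a common neighbour. Neither tree contains a circuit, so the black vertices correspond to the maximal sets of pairwise related white vertices. This proves (1).

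Condition (3) of Definition \ref{d:adm} passes from $\La_1$ to $\La_0$. So we may regard $T'$ as a subgraph of $\wh T$, and for a cell $x$ of $T'$ the stabiliser $\La_{0,x}=\La\cap\Pi_{0,x}$ has completion $\Pi_{0,x}$. Let $v$ be white, so that $\Pi_{0,v}$ is the product of a free profinite group with its centre $\wh\Z$. Let $Z'_v$ be the intersection of $\La$ with this centre. It is torsion-free, and $Z'_v\cap\La_1$ is the centre of $\La_{1,v}$, so $Z'_v\cong\Z$. The quotient $\La_{0,v}/Z'_v$ is virtually free and embeds in a free profinite group. Being torsion-free, it is free. Hence $\La_{0,v}=F'_v\times Z'_v$ with $F'_v$ free and non-abelian.

The stabilisers in $\La_0$ of the edges at $v$ are virtually $\Z^2$. They contain $Z'_v$ and meet pairwise in $Z'_v$, because the analogous statements hold in $\Pi_0$. Their images in $F'_v$ are therefore distinct malnormal cyclic subgroups, and so form a line pattern. Finally, condition (2) of Definition \ref{d:adm} is inherited from the action of $\Pi_0$ on $\wh T$.
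\end{proof}

\section{Proof of Theorem \ref{t:linear}}\label{s:proof}

If $[\phi]$ has finite order, then the genus is a single class and $[\psi]$ has finite order, by \cite{BP}. So suppose that $[\phi]$ has infinite order, and fix a finite-index normal subgroup $\G_0\le\G$ with an admissible action. Let $\La$ range over the free-by-cyclic groups with $\wh\La=\wh\G=\Pi$, and let $\La_0$ and $T'$ be as in Proposition \ref{p:match}. From now on, $Z_v$ denotes the centre of $\La_{0,v}$. Its closure is the centre of $\Pi_{0,v}$.

For a black vertex $b$ of $T'$, let $\ZZ_b$ be the finite family of subgroups $Z_u<\La_{0,b}\cong\Z^2$, where $u$ runs over the neighbours of $b$. If $e$ is an edge at $b$, we call the pair $(\La_{0,b},\ZZ_b)$ the \emph{decoration} of $\La_e$.

\subsection{Black vertices and edges}

\begin{lemma}\label{l:black}
As $\La$ and $b$ vary, the triples $(\La_b,\La_{0,b},\ZZ_b)$ fall into finitely many isomorphism classes. Each edge group $\La_e$ has only finitely many decoration-preserving automorphisms, modulo inner ones.
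\end{lemma}

\begin{proof}
The valence of $b$ and the finite indices $[\La_{0,b}:Z_uZ_v]$, for distinct neighbours $u,v$, can be read from the action of $\Pi_0$ on $\wh T$, so they are bounded. Use generators of two members of $\ZZ_b$ as a basis of $\La_{0,b}\otimes\Q$. Then $\La_{0,b}$ is one of finitely many lattices, and the generators of the other members have bounded coordinates, since these coordinates are ratios of indices up to sign. So there are finitely many pairs $(\La_{0,b},\ZZ_b)$.

Each such pair has a finite automorphism group, since an automorphism permutes a finite set of vectors that spans $\Q^2$. The group $\La_b$ is an extension of $\La_{0,b}$ by a subgroup of $\Pi/\Pi_0$ acting through this finite group, and the relevant second cohomology group is finite. This proves the first assertion.

The automorphisms of $\La_e$ that are trivial on both $\La_{0,b}$ and $\La_e/\La_{0,b}$ have finite index among those that preserve the decoration. Modulo conjugation by $\La_{0,b}$, they form the finite group $H^1(\La_e/\La_{0,b};\La_{0,b})$.
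\end{proof}

\subsection{White vertices}

\begin{lemma}\label{l:white}
As $\La$ and the white vertex $v$ vary, there are only finitely many possibilities, up to isomorphism, for $\La_v$ together with the decorated stabilisers of the edges at $v$.
\end{lemma}

\begin{proof}
Put $W=\La_v$, $W_0=\La_{0,v}$ and $Z=Z_v=\<z\>$. Let $G=W/Z$ and $F=W_0/Z$, and let $\LL$ be the line pattern at $v$.

\smallskip
\textbf{Step 1.} \emph{The undecorated group.}
By Proposition \ref{p:match}, $(\wh F,\wh\LL)$ is isomorphic to one of the finitely many corresponding pairs for $\G_0$, and $d=[G:F]$ is at most $[\Pi:\Pi_0]$. By Theorem \ref{t:patterns} there are finitely many possibilities for $(G,F,\LL)$. There are finitely many actions of $G$ on $Z$, and for each of them $H^2(G;Z)$ is finite, being finitely generated and annihilated by $d$. So we may fix $W$, $W_0$, $Z$ and $\LL$. The edge stabilisers are then fixed as well, since they are the preimages of the normalisers in $G$ of the lines.

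It remains to show that the decorations that occur fall into finitely many orbits under the automorphisms of $W$ that are trivial on $Z$ and on $G$.

\smallskip
\textbf{Step 2.} \emph{Slopes.}
Write $W_0=F\times Z$, and let $\<w_1\>,\dots,\<w_m\>$ represent the $F$-conjugacy classes in $\LL$. Given a system of decorations, choose for each $i$ a member other than $Z$ of the family in $\<w_i\>\times Z$, with generator
\[
y_i=w_i^{a_i}z^{b_i},\qquad a_i>0 .
\]
By Lemma \ref{l:black}, there are finitely many possibilities for the $a_i$ and for the coordinates of the other members in the basis $(y_i,z)$. Fix these. The system of decorations is now determined by $\mathbf b=(b_i)\in\Z^m$.

Let $D\le\Q^m$ be the space of vectors $\mathbf c$ with $\sum c_ia_i[w_i]=0$ in $H_1(F;\Q)$. It is spanned by its primitive integer vectors of minimal support. Let $\mathbf c$ be one of these, with support $I$. Every integer vector of $D$ supported in $I$ is an integer multiple of $\mathbf c$. So the image of $Z$ in
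\[
H_1(W_0;\Z)/\<[y_i]:i\in I\>
\]
is $\Z/(\mathbf c\cdot\mathbf b)\Z$. The order of this image is unchanged by completion. The closure of $\<y_i\>$ is the centre of $\Pi_{0,u}$ for some vertex $u$ at distance two from $v$, and there are finitely many $\Pi_{0,v}$-orbits of such vertices. Hence $\mathbf c\cdot\mathbf b$ takes only finitely many values, and $\mathbf b$ lies in finitely many cosets of $D^\perp\cap\Z^m$.

For $f\in\Hom(F,Z)$, let $\alpha_f$ be the automorphism $x\mapsto f(xZ)x$ of $W_0$. Identifying $Z$ with $\Z$, we see that $\alpha_f$ adds the vector $(a_if(w_i))_i$ to $\mathbf b$. As $f$ runs over $d\cdot\Hom(F,Z)$, these vectors form a subgroup of finite index in $D^\perp\cap\Z^m$. So the systems of decorations fall into finitely many classes, such that any two in the same class differ by some $\alpha_f$ with $f=df_0$.

\smallskip
\textbf{Step 3.} \emph{Averaging.}
Suppose that $\alpha_f$, with $f=df_0$, carries one system to another. Both systems are invariant under conjugation by $W$. So for each $g\in G/F$, acting on $\Hom(F,Z)=H^1(F;Z)$ in the usual way, $\alpha_{gf}$ also carries the first system to the second. Then $\alpha_{f-gf}$ acts on each $L\times Z$, $L\in\LL$, as a shear that preserves a finite family of cyclic subgroups not all contained in $Z$. Such a shear is trivial. Thus $gf=f$ on every line.

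It follows that $f_1=\sum_{g\in G/F}gf_0$ agrees with $f$ on every line, so $\alpha_{f_1}$ has the same effect on decorations as $\alpha_f$. But $f_1$ is the restriction of the corestriction of $f_0$, so it extends to a cocycle $c\colon G\to Z$. The map $x\mapsto c(xZ)x$ is an automorphism of $W$ that extends $\alpha_{f_1}$ and is trivial on $Z$ and on $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
The assertion about growth is contained in Proposition \ref{p:match}. Each $\La$ is the fundamental group of a graph of groups over the fixed finite graph $\La\backslash T'=\Pi\backslash\wh T$. By Lemmas \ref{l:black} and \ref{l:white}, there are finitely many possibilities for each vertex group with its decorated edge subgroups. (At a black vertex, these subgroups are the stabilisers of the members of $\ZZ_b$.) Each edge identifies two such subgroups by an isomorphism that respects decorations. By Lemma \ref{l:black} there are finitely many such isomorphisms modulo inner automorphisms of the edge group, and these do not affect the fundamental group. So there are finitely many possibilities for $\La$.
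\end{proof}

\section{GBS groups}\label{s:gbs}

A residually finite GBS group is either soluble or unimodular \cite[Corollary 7.7]{Lev}. For the unimodular groups we use the posets and slide moves of Bridson and Piwek \cite[Section 5]{BP}, carried out equivariantly and in the prosoluble completion.

\subsection{Numbered graphs with an involution}

Let $\G$ be a non-soluble unimodular GBS group, and let $T$ be the Bass--Serre tree of a reduced decomposition, so that an edge group equals an adjacent vertex group only at a loop. The action is minimal and its kernel $Z=\<z\>$ is infinite cyclic. Put $\G^+=C_\G(Z)$ and $J=\G/\G^+$, so $|J|\le2$. All stabilisers lie in $\G^+$, so $J$ acts freely on $Y=\G^+\backslash T$. Number each cell $x$ of $Y$ by $d_x=[\G_x:Z]$.

The numbered $J$-graph $Y$ determines $\G$. Indeed, choose a maximal tree in $Y/J$ and generators $t_v$ of the vertex groups with $t_v^{d_v}=z$. The relation for an edge $e$ from $u$ to $v$ is then
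\[
s_e\,t_u^{d_u/d_e}s_e^{-1}=t_v^{\varepsilon_ed_v/d_e},
\]
where $s_e=1$ on the maximal tree and $\varepsilon_e=\pm1$ is the monodromy of the covering $Y\to Y/J$ around the loop determined by $e$.

Let $Y_k$ be the subgraph formed by the cells with $k\mid d_x$. Following \cite{BP}, let $\mathsf P(Y)$ be the set of pairs $(k,c)$, where $c$ is a component of $Y_k$, ordered by $(k,c)\preceq(l,c')$ if $k\mid l$ and $c\supseteq c'$. The \emph{data} of $(k,c)$ are $k$ and $b_1(c)$. The group $J$ acts on $\mathsf P(Y)$.

\begin{lemma}\label{l:poset}
Let $\Pi$ be the prosoluble completion of $\G$. Then $\Pi/\ol Z$ has an open normal subgroup that is free prosoluble of rank at least $2$. The group $\Pi$ determines $J$ and the $J$-poset $\mathsf P(Y)$ with its data.
\end{lemma}

\begin{proof}
Let $m$ be a common multiple of the $d_v$. Sending $t_v$ to the translation by $m/d_v$ and $s_e$ to multiplication by $\varepsilon_e$ defines a homomorphism $\G\to\Z\rtimes\{\pm1\}$ that is injective on $Z$. So $\ol Z\cong\wh\Z$. The induced map from $G=\G/Z$ to $\Z/m\rtimes\{\pm1\}$ is injective on the vertex groups, so its kernel is free. It is non-abelian because $\G$ is not soluble. This proves the first assertion and shows that $G$ embeds in $\Pi/\ol Z$.

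A non-abelian free prosoluble group has no non-trivial closed abelian normal subgroup \cite[Section 8.7]{RZ}. So a closed abelian normal subgroup of $\Pi/\ol Z$ is finite. Its fixed set in $\wh T$ is non-empty and invariant, so it lies in a vertex group of $G$. It is therefore trivial, as $G$ acts minimally and faithfully on $T$. Thus $\ol Z$ is the largest closed abelian normal subgroup of $\Pi$. Its centraliser is $\ol{\G^+}$. Hence $\Pi$ determines $J$, the group $H=\ol{\G^+}/\ol Z$, and the outer action of $J$ on $H$.

The group $H$ acts on $\wh T$ with quotient $Y$ and with cyclic stabilisers of orders $d_x$. Let $S\le H$ be finite of order $k$. Then $\fix(S)$ is a non-empty subtree, and its image is a connected subgraph of $Y_k$. A cyclic group has at most one subgroup of order $k$, and this has two consequences. First, an edge at a vertex of $\fix(S)$ whose number is divisible by $k$ lies in $\fix(S)$, so the image is a whole component $c$ of $Y_k$. Secondly, if $|S'|=k$ and $h\fix(S)$ meets $\fix(S')$, then $hSh^{-1}=S'$.

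Hence $S\mapsto(k,c)$ induces a $J$-equivariant isomorphism from the poset of conjugacy classes of finite subgroups of $H$ to $\mathsf P(Y)$, and $N_H(S)\backslash\fix(S)=c$. For primes $p\nmid m$, the sequence \eqref{e:tree} for $\fix(S)$ gives $H^1(N_H(S);\FF_p)\cong H^1(c;\FF_p)$. So $b_1(c)$ is the dimension of $H^1(N_H(S);\FF_p)$ for all large $p$.
\end{proof}

\subsection{Equivariant slides}

Suppose that edges $e$ and $f$ of $Y$ lie in different $J$-orbits and share a vertex, and that $d_e\mid d_f$. We may \emph{slide} that end of $e$ to the other end of $f$, doing the same for the $J$-translates. This is a slide move on the graph of groups, so it does not change $\G$. Nor does it change the vertex set or the number of edges of any component of any $Y_k$.

\begin{lemma}\label{l:slides}
Let $Y$ and $Y'$ be the numbered $J$-graphs of $\G$ and $\G'$. If there is a $J$-equivariant isomorphism $\mathsf P(Y)\cong\mathsf P(Y')$ that preserves data, then $\G\cong\G'$.
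\end{lemma}

\begin{proof}
For a vertex $v$, let $a(v)\in\mathsf P(Y)$ be given by the component of $Y_{d_v}$ containing $v$. As the decomposition is reduced, all vertices of this component lie in $Jv$. The $a(v)$ are exactly the maximal elements of the poset, and $v$ lies in a component $c$ of $Y_k$ if and only if $(k,c)\preceq a(v)$. Since $J$ acts freely on vertices, the isomorphism lifts to an equivariant bijection of vertex sets, which we use to identify them. For every $k$, the components of $Y_k$ and $Y'_k$ then have the same vertex sets. Having the same Betti numbers, they have the same numbers of edges.

We argue by descending induction on $k$, assuming that the edges numbered more than $k$ already agree. Fix a $J$-orbit $Jc$ of components of $Y_k$. Let $\Sigma$ be the $J$-set of components that remain when the edges numbered $k$ are deleted from $Jc$. The ends of the deleted edges can be slid freely within members of $\Sigma$. So we may regard these edges as forming a $J$-graph $\Delta$ with vertex set $\Sigma$, on whose edges $J$ acts freely. The corresponding graph for $Y'$ has the same vertices, the same partition into components and the same number of edges. It suffices to slide $\Delta$ into a form that depends only on this information.

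Choose $\sigma_0\in\Sigma$, fixed by $J$ if possible, and let $\iota$ generate $J$. The graph $\Delta/J$ is connected. Sliding along a maximal tree of it, we arrange that each $J$-orbit in $\Sigma$ other than $J\sigma_0$ meets exactly one orbit of edges, represented by an edge $(\sigma_0,\sigma)$. We also arrange that each remaining orbit of edges is represented by $(\sigma_0,\sigma_0)$ or $(\sigma_0,\iota\sigma_0)$. There are three cases.

If $\iota\sigma_0=\sigma_0$, then this form is already unique. If $\Delta$ is disconnected, then there are no edges $(\sigma_0,\iota\sigma_0)$, and each $\sigma$ is the member of its orbit that lies in the component of $\sigma_0$. So the form is again unique.

In the last case $\Delta$ is connected and $\iota$ has no fixed point in $\Sigma$, so there is at least one edge $(\sigma_0,\iota\sigma_0)$. Sliding along it, we turn the other orbits of such edges into loops. We can also replace any $(\sigma_0,\sigma)$ by $(\iota\sigma_0,\sigma)$, whose orbit contains an edge $(\sigma_0,\iota\sigma)$. So the representatives $\sigma$ can be prescribed in advance, which makes the form unique.
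\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gbs}]
Let $\Pi$ be the common prosoluble completion. Suppose first that both groups are GBS groups. By Lemma \ref{l:poset}, $\Pi$ is soluble if and only if $\G_i$ is. If neither group is soluble, then Lemmas \ref{l:poset} and \ref{l:slides} give $\G_1\cong\G_2$.

The soluble GBS groups are $\Z$ and the groups ${\rm BS}(1,n)$, $n\ne0$. Of these, only $\Z$ and $\Z^2={\rm BS}(1,1)$ have abelian completions, and these completions differ. For $n\ne1$, the abelianisation determines $|n-1|$. The closed commutator subgroup of $\Pi$ is $\prod_{p\nmid n}\Z_p$, which determines the prime divisors of $n$. The only pair $n\ne n'$ with the same invariants is $\{4,-2\}$. These two groups act on the quotient $\Z/5$ of the commutator subgroup through groups of orders $2$ and $4$ respectively.

It remains to show that if $\G_2$ is free-by-cyclic then it is a GBS group. Note that $\G_2$ embeds in $\Pi$. If $\G_1$ is soluble then so is $\G_2$, and $\G_2$ is $\Z$, $\Z^2$ or the Klein bottle group. Otherwise $\G_2$ has a non-abelian fibre, and we argue as in \cite[Section 5.4]{BP}. Let $Z\le\G_1$ be as above, and suppose that $\G_2\cap\ol Z=1$. Take a descending chain of free prosoluble open normal subgroups $U_i$ of $\Pi/\ol Z$ with trivial intersection. Then $\G_2\cap U_i$ is dense in $U_i$, so its first Betti number is at least the rank of $U_i$, which grows linearly with the index. By L\"uck's approximation theorem, the first $\ell^2$-Betti number of $\G_2$ is positive. But it vanishes for mapping tori; see \cite[Theorems 13.3 and 1.39]{Luck}.

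So $\G_2\cap\ol Z$ is a non-trivial abelian normal subgroup of $\G_2$. It meets the fibre trivially and therefore centralises it. Hence the monodromy of $\G_2$ has finite order, and $\G_2$ is a GBS group by \cite[Proposition 3.1]{BP}.
\end{proof}

\section{Examples and the remaining cases}\label{s:last}

For coprime integers $p\ge2$ and $q$, Nyberg-Brodda's group $G_{p,q}$ is the HNN extension of
\[
A=\<a,b,c,h\mid[h,a]=[h,b]=[h,c]=a^ph^q=b^ph^{-q}=1\>
\]
with stable letter $s$ and relation $s^{-1}cs=abc$. He shows in \cite{NB} that the map to $\Z$ sending $(a,b,c,h,s)$ to $(-q,q,1,p,0)$ has kernel $H*\<s\>\cong F_{2p}$, where $H$ is the part of the kernel in $A$. He also shows that $\wh{G}_{p,q}$ does not depend on $q$, while $G_{p,q}\cong G_{p,q'}$ if and only if $q\equiv\pm q'\pmod p$.

Conjugation by $h$ represents the $p$-th power of the monodromy. It fixes $H$ pointwise and sends $s$ to $usv$, where $u=hc^{-p}$ and $v=(abc)^ph^{-1}$ lie in $H$. Its $n$-th power sends $s$ to $u^nsv^n$, so the monodromy grows at most linearly. By Theorem \ref{t:linear}, the genus of $G_{p,q}$ is finite. This answers the second half of \cite[Question 1.2]{NB}.

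As for the first half, Theorem \ref{t:linear} shows that a free-by-cyclic group of infinite genus would need monodromy of at least quadratic growth. We have not been able to exclude this. For polynomial growth of higher degree, one must also control conjugacy classes that are hyperbolic in the admissible trees of the linearly growing pieces. These cross each white vertex group along arcs joining pairs of lines, and Theorem \ref{t:patterns} bounds neither those arcs nor the twisting between consecutive ones.

\end{document}
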